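\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\Op}{\mathring\Omega}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[The homogeneous $k$-Hessian equation]{The homogeneous $k$-Hessian equation in a punctured domain: a proof without approximating equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gao, Ma and Zhang on the homogeneous $k$-Hessian equation in a punctured, strictly $(k-1)$-convex domain. It states that the Dirichlet problem has a unique $C^{1,1}$ solution, and that $|Du|\le C|x|^{1-\frac nk}$ and $|D^2u|\le C|x|^{-\frac nk}$. We work directly with the upper envelope of subsolutions. Rotations and dilations about the pole reduce its first and second differences to the boundary, where two explicit barriers control the second differences. No existence theorem or a priori estimate for nonlinear equations is used, and one argument covers all $1\le k\le n$.
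\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain and let $1\le k\le n$. The $k$-Hessian operator is
\[
S_k(D^2u)=\sum_{i_1<\cdots<i_k}\lambda_{i_1}\cdots\lambda_{i_k},
\]
where the $\lambda_i$ are the eigenvalues of $D^2u$. The domain is \emph{strictly $(k-1)$-convex} if the principal curvatures $\kappa$ of $\p\Omega$ satisfy $S_j(\kappa)>0$ for $1\le j\le k-1$.

In such domains, the classical theory of $S_k(D^2u)=f>0$ is due to Caffarelli-Nirenberg-Spruck \cite{CNS}. B. Guan \cite{Guan94} replaced the condition on the domain by the existence of a subsolution. For $f\ge0$, the $C^{1,1}$ theory was developed by Krylov \cite{Krylov} and Ivochkina-Trudinger-Wang \cite{ITW}.

Trudinger-Wang \cite{TW1,TW2} and Labutin \cite{Labutin} built the potential theory of $S_k$, in which isolated singularities are modelled on
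\[
G_k(x)=\begin{cases}
|x|^{2-\frac nk}&\text{if } k>\frac n2,\\
-|x|^{2-\frac nk}&\text{if } k<\frac n2,\\
\log|x|&\text{if } k=\frac n2.
\end{cases}
\]
Harvey-Lawson \cite{HL} used Perron's method to obtain continuous solutions with prescribed singularities for a much larger class of equations. The complex counterpart is Klimek's pluricomplex Green function \cite{Klimek}. In strongly pseudoconvex domains it is $C^{1,1}$ away from the pole, by the work of B. Guan \cite{Guan98} and B\l ocki \cite{Blocki}.

Gao-Ma-Zhang \cite{GMZ} proved the $C^{1,1}$ regularity for $S_k$, with the sharp rates at the pole. The purpose of this paper is to give a simpler proof of their result. (For uniformly convex $\Omega$ and $k<n$, Zhang-Zhou \cite{ZZ} have since shown that the solution is smooth away from the pole.)

\subsection{The main results}
Throughout, $\Omega$ is bounded, smooth and strictly $(k-1)$-convex, and $B_{r_0}\subset\subset\Omega\subset\subset B_{R_0}$, where the balls are centered at $0$. We write $\Op=\Omega\setminus\{0\}$. The space $C^{1,1}(\overline\Omega\setminus\{0\})$ consists of the functions that are $C^{1,1}$ on $\overline\Omega\setminus B_r$ for every small $r>0$. Statements about $D^2u$ hold almost everywhere. The positive constants $c,C$ depend only on $n$, $k$ and $\Omega$. The next three theorems are the three cases of the result of \cite{GMZ}.

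\subsubsection{Case 1: $k>\frac n2$}
\begin{theorem}\label{main1}
If $k>\frac n2$, the problem
\begin{equation}\label{P1}
S_k(D^2u)=0\ \text{ in }\Op,\qquad u=1\ \text{ on }\p\Omega,\qquad \lim_{x\to0}u(x)=0
\end{equation}
has exactly one $k$-convex solution $u\in C^{1,1}(\overline\Omega\setminus\{0\})$. It satisfies
\[
C^{-1}|x|^{2-\frac nk}\le u\le C|x|^{2-\frac nk},\qquad |Du|\le C|x|^{1-\frac nk},\qquad |D^2u|\le C|x|^{-\frac nk}.
\]
\end{theorem}

\subsubsection{Case 2: $k<\frac n2$}
\begin{theorem}\label{main2}
If $k<\frac n2$, the problem
\begin{equation}\label{P2}
S_k(D^2u)=0\ \text{ in }\Op,\quad u=-1\ \text{ on }\p\Omega,\quad u=-|x|^{2-\frac nk}+O(1)\ \text{ at }0
\end{equation}
has exactly one $k$-convex solution $u\in C^{1,1}(\overline\Omega\setminus\{0\})$. It satisfies
\[
\big|u+|x|^{2-\frac nk}\big|\le C,\qquad |Du|\le C|x|^{1-\frac nk},\qquad |D^2u|\le C|x|^{-\frac nk}.
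\]
\end{theorem}

\subsubsection{Case 3: $k=\frac n2$}
\begin{theorem}\label{main3}
If $k=\frac n2$, the problem
\begin{equation}\label{P3}
S_k(D^2u)=0\ \text{ in }\Op,\quad u=0\ \text{ on }\p\Omega,\quad u=\log|x|+O(1)\ \text{ at }0
\end{equation}
has exactly one $k$-convex solution $u\in C^{1,1}(\overline\Omega\setminus\{0\})$. It satisfies
\[
\big|u-\log|x|\big|\le C,\qquad |Du|\le C|x|^{-1},\qquad |D^2u|\le C|x|^{-2}.
\]
\end{theorem}

\begin{remark}
The statement of Case 1 in \cite{GMZ} also asks that $\Omega$ be convex, which we do not need. We have corrected two misprints there: $\Omega^c$ in place of $\Op$ in Case 1, and a sign in the first estimate of Case 2. The weighted geometric inequalities which \cite{GMZ} derives as an application are not treated here.
\end{remark}

\subsection{The method and its relation to earlier work}
The proof in \cite{GMZ} constructs smooth strict subsolutions and solves $S_k(D^2u)=\varepsilon$ in $\Omega\setminus\overline B_r$ by Guan's theorem, which rests on the Evans-Krylov theory. It then applies the weighted gradient and Hessian estimates of Ma-Zhang \cite{MZ}, estimates the derivatives on $\p\Omega$ and on $\p B_r$, and lets $r$ and $\varepsilon$ tend to $0$.

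For the complex Hessian equation, Gao-Ma-Yu-Zhang \cite{GMYZ} recently found a short reduction of the Hessian estimate to the boundary, by differentiating along rotations and dilations. This is the work closest to ours. It still requires the approximating solutions, their gradient estimate and their boundary Hessian estimates.

We use no approximating equation and never differentiate the equation. The solution is defined as an upper envelope, as in \cite{Klimek,HL}, and the derivative estimates are obtained by exhibiting competitors for it. We quote only the basic properties of $k$-convex functions and linear theory (harmonic barriers and the maximum principles of Hopf and Bony).

Several ideas are borrowed. Comparing an envelope with its images under symmetries goes back to Walsh \cite{Walsh} and, for second differences in a ball, to Bedford-Taylor \cite{BT}. B\l ocki \cite{Blocki} used changes of variables and second differences in the presence of a pole, and Lemma \ref{reduce} is a finite difference analogue of the reduction in \cite{GMYZ}. Lemma \ref{mixed} is a finite version of the tangential-normal estimate of \cite{CNS}, which uses infinitesimal rigid motions.

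What we add is that the boundary estimate can be made on the nonsmooth envelope itself. The double normal derivative is usually bounded by solving the equation for it at a boundary point, and this requires a solution that is smooth up to the boundary. Lemma \ref{normal} replaces that step by one barrier.

\medskip
\textbf{Organization of this paper.} Section 2 defines the envelope and estimates its first and second differences. The three theorems are deduced in Section 3.

\section{Estimates for the envelope in $\Omega\setminus\{0\}$}
Let $\Gamma_k$ be the set of symmetric matrices with $S_1,\dots,S_k>0$. It is an open convex cone which contains the positive definite matrices and is invariant under orthogonal conjugation, and $S_k=0$ on $\p\Gamma_k$ \cite[Section 1]{CNS}. An upper semicontinuous function $v$ is \emph{$k$-convex} if $D^2\varphi(x)\in\overline\Gamma_k$ whenever $\varphi\in C^2$ touches $v$ from above at $x$. We use the following standard facts \cite[Section 2]{TW2}.
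\begin{itemize}
\item A $k$-convex function $v$ is subharmonic. Its mollifications $v_\tau$ are $k$-convex, and $v_\tau\ge v$.
\item $k$-convexity is preserved by sums, by positive multiples and by composition with similarities of $\mathbb R^n$.
\item If a family of $k$-convex functions is bounded above, the upper semicontinuous regularization of its supremum is $k$-convex.
\end{itemize}

Let $d$ be the distance to $\p\Omega$ and $\Omega_s=\{x\in\Omega: d(x)<s\}$. The curvature assumption enters only through the following lemma, cf.\ \cite[Section 3]{CNS}.

\begin{lemma}\label{rho}
There are $\mu,\eta>0$ and $\rho\in C_c^\infty(\mathbb R^n)$ with the following properties. The set $\overline{\Omega_\mu}$ is disjoint from $\overline B_{r_0}$. On it, $d$ is smooth, $\rho$ is a strictly decreasing function of $d$, and $-d\le\rho\le-d/2$. On $\p\Omega$, $D\rho$ is the outer unit normal. For every $p\in\mathbb R^n$, the function $\rho-\eta|x-p|^2$ is $k$-convex in $\Omega_\mu$.
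\end{lemma}
\begin{proof}
Take $\rho=-d+Nd^2$ near $\p\Omega$ in $\overline\Omega$, and extend it smoothly. On $\p\Omega$ the eigenvalues of $D^2\rho$ are $\kappa_1,\dots,\kappa_{n-1},2N$. So $S_j(D^2\rho)=2NS_{j-1}(\kappa)+S_j(\kappa)>0$ for $1\le j\le k$ if $N$ is large. Now take $\mu$ and $\eta$ small.
\end{proof}

\subsection{The envelope}
Put $\alpha=2-\frac nk$ and $b=\operatorname{sgn}\alpha\in\{1,-1,0\}$. Then $b$ is the boundary value in all three cases. By a \emph{solution} we mean a $k$-convex solution in $C^{1,1}(\overline\Omega\setminus\{0\})$ of whichever of \eqref{P1}, \eqref{P2}, \eqref{P3} applies.

The eigenvalues of $D^2G_k$ are a positive multiple of $(1,\dots,1,1-\frac nk)$, and $S_j$ of this vector is $\binom nj(1-\frac jk)$. Hence a solution in the ball $B_R$ is
\[
w_R=(|x|/R)^\alpha\quad\text{if }\alpha>0,\qquad\quad w_R=G_k-G_k|_{\p B_R}+b\quad\text{if }\alpha\le0.
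\]

Let $\F$ be the family of $k$-convex functions $v:\Op\to\mathbb R$ such that $\limsup v\le b$ at $\p\Omega$ and, as $x\to0$,
\begin{equation}\label{pole}
\limsup v\le0\quad\text{if }\alpha>0,\qquad\quad v\le G_k+O(1)\quad\text{if }\alpha\le0.
\end{equation}
It contains $w_{R_0}$. Its members are subharmonic, so they satisfy $v\le b$. Define
\[
u=\sup_{v\in\F}v\quad\text{in }\Op,\qquad u=b\quad\text{on }\p\Omega.
\]
The rest of this section proves the following estimates.

\begin{theorem}\label{est}
There is $t_0>0$ such that
\begin{align}
w_{R_0}(x)\le u(x)&\le w_{r_0}(x),\label{E0}\\
u(x+h)-u(x)&\le C|h|\,|x|^{\alpha-1},\label{E1}\\
u(x+h)+u(x-h)-2u(x)&\le C|h|^2|x|^{\alpha-2}\label{E2}
\end{align}
whenever $|h|\le t_0|x|$ and the points involved lie in $\Op$.
\end{theorem}

\subsection{$C^0$ estimates}
We begin with the usual comparison principle.

\begin{lemma}\label{comp}
If $w$ is a solution and $v\in\F$, then $v\le w$.
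\end{lemma}
\begin{proof}
Let $0<\theta<1$ and $\tilde w=b+\theta(w-b)$. By \eqref{pole}, $v<\tilde w$ near $0$. Also $\limsup(v-\tilde w)\le0$ at $\p\Omega$. Suppose $m=\sup(v-\tilde w)>0$. Then $\{v-\tilde w\ge m/2\}$ is a compact subset of $\Op$. So for small $\tau,\varepsilon>0$ the $C^{1,1}$ function $\psi=v_\tau+\varepsilon|x|^2-\tilde w$ has a local maximum.

By Bony's maximum principle \cite{Bony}, a $C^{1,1}$ function with a local maximum satisfies $D^2\psi\le\varepsilon I$ on a set of positive measure. On that set $\theta D^2w\ge D^2v_\tau+\varepsilon I\in\Gamma_k$, which contradicts $S_k(D^2w)=0$. Thus $v\le\tilde w$, and we let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of \eqref{E0}]
The lower bound holds because $w_{R_0}\in\F$. Let $v\in\F$. Since $v\le b$, Lemma \ref{comp} for the domain $B_{r_0}$ gives $v\le w_{r_0}$ in $B_{r_0}\setminus\{0\}$. Outside this ball, $v\le b\le w_{r_0}$.
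\end{proof}

The upper semicontinuous regularization of $u$ is $k$-convex and at most $\min\{b,w_{r_0}\}$. It therefore belongs to $\F$ and equals $u$. So $u\in\F$, and $u$ is upper semicontinuous on $\overline\Omega\setminus\{0\}$. Our main tool is the following restatement of the definition of $u$.

\begin{lemma}\label{max}
Let $U\subset\Omega$ be open, with $0\notin\p U$. Let $v$ be upper semicontinuous on $\overline U\setminus\{0\}$ and $k$-convex in $U\setminus\{0\}$. If $0\in U$, assume that $v$ satisfies \eqref{pole}. If $v\le u$ on $\p U$, then $v\le u$ in $U\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $\tilde v$ be $\max\{u,v\}$ in $U\setminus\{0\}$ and $u$ elsewhere. It is upper semicontinuous on $\overline\Omega\setminus\{0\}$. A function touching $\tilde v$ from above touches either $u$, or $v$ at a point of $U$. Hence $\tilde v\in\F$, and so $\tilde v\le u$.
\end{proof}

Next, there are constants $K\ge c_0>0$ such that
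\begin{equation}\label{linear}
b+K\rho\le u\le b+c_0\rho\qquad\text{on }\overline{\Omega_\mu}.
\end{equation}
For the lower bound, take $K$ so large that $b+K\rho\le w_{R_0}$ on $\{d=\mu\}$, and apply Lemma \ref{max} in $\Omega_\mu$. For the upper bound, let $H$ be harmonic in $\Omega\setminus\overline B_{r_0/2}$, with $H=b$ on $\p\Omega$ and $H=w_{r_0}<b$ on $\p B_{r_0/2}$. Then $u\le H$, and Hopf's lemma gives $H\le b-c_0d\le b+c_0\rho$ on $\overline{\Omega_\mu}$.

\subsection{Gradient estimates}
Translations move the pole, so we take differences along linear similarities. Given a unit vector $e$, complete it to an orthonormal basis $e,e_2,\dots,e_n$. For $|\xi|\le\frac12$, let $T_e(\xi)$ be $|e+\xi|$ times the orthogonal map that sends this basis to the Gram-Schmidt orthonormalization of $e+\xi,e_2,\dots,e_n$. It is smooth in $\xi$ and $T_e(0)=I$. Hence, with $C=C(n)$,
\begin{equation}\label{T}
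\begin{gathered}
T_e(\xi)e=e+\xi,\qquad |T_e(\xi)-I|\le C|\xi|,\\
|T_e(\xi)+T_e(-\xi)-2I|\le C|\xi|^2.
\end{gathered}
\end{equation}
One lemma reduces both \eqref{E1} and \eqref{E2} to the boundary.

\begin{lemma}\label{reduce}
Let $T_1,T_2$ be linear similarities with ratios $\ell_1,\ell_2\in[\frac12,\frac32]$. Put
\[
U=\Omega\cap T_1^{-1}\Omega\cap T_2^{-1}\Omega,\qquad V=\tfrac12(u\circ T_1+u\circ T_2),\qquad \sigma=\tfrac12(\ell_1^\alpha+\ell_2^\alpha).
\]
If $\delta>0$ is small, $|\sigma-1|\le\delta$, and $V\le u+\delta$ on $\p U$, then
\[
V\le u+C\delta|x|^\alpha\qquad\text{in }U\setminus\{0\}.
\]
\end{lemma}
\begin{proof}
We have $B_{r_0/2}\subset U$, and $V$ is $k$-convex in $U\setminus\{0\}$. If $\alpha=0$, apply Lemma \ref{max} to $V-\delta$.

Let $\alpha\ne0$. By \eqref{E0} and $u\le b$, the function $u$ has the sign of $b$, and $c|x|^\alpha\le|u|\le C|x|^\alpha$. Fix $A\ge1$ with $A|u|\ge1$ outside $B_{r_0/2}$. For $A\delta\le\frac12$ put
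\[
v=(1+bA\delta)^{-1}V.
\]
On $\p U$ we have $V\le u+A\delta|u|=(1+bA\delta)u$, that is, $v\le u$. If $\alpha>0$, then $v\to0$ at the pole. If $\alpha<0$, then $v=\frac{\sigma}{1-A\delta}G_k+O(1)\le G_k+O(1)$. So Lemma \ref{max} applies, and $V\le u+A\delta|u|$ in $U\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of \eqref{E1}]
Let $e=x/|x|$, $\xi=h/|x|$, $t=|\xi|$ and $T_1=T_2=T_e(\xi)$. Then $T_1x=x+h$ and $\sigma=1+O(t)$. If $z\in\p U$, then $z$ or $T_1z$ lies on $\p\Omega$, so $d(z)\le Ct$. By \eqref{linear},
\[
u(T_1z)\le b\le u(z)+Ct.
\]
Apply Lemma \ref{reduce} with $\delta=Ct$ and evaluate at $x$.
\end{proof}

Exchanging the two points in \eqref{E1} shows that $u$ is locally Lipschitz in $\Op$, with $|Du|\le C|x|^{\alpha-1}$.

\subsection{Second order estimates}
\subsubsection{The tangential-normal estimate}
\begin{lemma}\label{mixed}
There is a constant $C_1$ such that, if $y,y'\in\Omega_\mu$ and $d(y)=d(y')=s$, then
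\[
|u(y')-u(y)|\le C_1s\,|y'-y|.
\]
\end{lemma}
\begin{proof}
Put $\delta=|y'-y|$. The left side is at most $Ks$ by \eqref{linear}, so we may assume that $\delta$ is smaller than a fixed constant. Write $y=p-s\nu$ and $y'=p'-s\nu'$, where $p,p'\in\p\Omega$ have outer unit normals $\nu,\nu'$. Since $\nu=-Dd(y)$ and $\nu'=-Dd(y')$, we have $|p'-p|+|\nu'-\nu|\le C\delta$.

The map $Q=T_\nu(\nu'-\nu)$ is orthogonal, with $Q\nu=\nu'$ and $|Q-I|\le C\delta$. So the rigid motion
\[
Mx=p'+Q(x-p)
\]
satisfies $My=y'$, and $|Mx-x|\le C\delta$ in $B_{R_0}$. The function $\rho\circ M-\rho$ vanishes at $p$, and its gradient there is $Q^T\nu'-\nu=0$. Its Hessian $Q^TD^2\rho(Mx)Q-D^2\rho(x)$ is $O(\delta)$ in $B_{R_0}$. Therefore
\begin{equation}\label{contact}
|\rho(Mx)-\rho(x)|\le C\delta|x-p|^2\qquad\text{in }B_{R_0}.
\end{equation}

Let $U=\Omega_\mu\cap M^{-1}\Omega$. Then $y\in U$, and $0\notin M\overline U$ because $\delta$ is small. We claim that
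\begin{equation}\label{claim}
u(Mx)-u(x)\le C_2\,\delta|x-p|^2\qquad\text{for }x\in\p U.
\end{equation}
There are three possibilities.
\begin{itemize}
\item If $x\in\p\Omega$, then $u(Mx)\le b=u(x)$.
\item If $Mx\in\p\Omega$, then \eqref{linear} bounds the left side by $-K\rho(x)=K(\rho(Mx)-\rho(x))$, and \eqref{contact} applies.
\item If $d(x)=\mu$, then the left side is at most $C\delta$ by \eqref{E1}, while $|x-p|\ge\mu$.
\end{itemize}
This proves \eqref{claim}. Since $\rho\le0$ on $\overline U$, the $k$-convex function
\[
v(x)=u(Mx)+\frac{C_2\delta}{\eta}\big(\rho(x)-\eta|x-p|^2\big)
\]
is at most $u$ on $\p U$. Lemma \ref{max} gives $v(y)\le u(y)$, and hence
\[
u(y')-u(y)\le C_2\delta\,(s/\eta+s^2)\le C_1s\delta.
\]
Finally, exchange $y$ and $y'$.
\end{proof}

\subsubsection{The double normal estimate}
Take the multiple of $\rho$ that agrees with $u-b$ at a point $y$. Up to a quadratic error, it lies below $u-b$ at all points closer to the boundary.

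\begin{lemma}\label{normal}
Let $y\in\Omega_\mu$ and $s=d(y)$, and define $a$ by $u(y)=b+a\rho(y)$. Then $c_0\le a\le K$ and
\[
u(x)\ge b+a\rho(x)-C\big(|x-y|^2+s^2\big)\qquad\text{for }x\in\Omega_s.
\]
\end{lemma}
\begin{proof}
The bounds on $a$ are \eqref{linear}. The function
\[
v(x)=b+a\big(\rho(x)-\eta|x-y|^2\big)-\frac{C_1^2}{4c_0\eta}\,s^2
\]
is $k$-convex in $\Omega_s$, and $v\le b=u$ on $\p\Omega$. If $d(x)=s$, then $\rho(x)=\rho(y)$. The arithmetic-geometric mean inequality and Lemma \ref{mixed} then give
\[
v(x)\le u(y)-c_0\eta|x-y|^2-\frac{C_1^2}{4c_0\eta}\,s^2\le u(y)-C_1s|x-y|\le u(x).
\]
By Lemma \ref{max}, $v\le u$ in $\Omega_s$.
\end{proof}

\subsubsection{The global estimate}
\begin{proof}[Proof of \eqref{E2}]
Again let $e=x/|x|$, $\xi=h/|x|$ and $t=|\xi|$. In Lemma \ref{reduce} take $T_1=T_e(\xi)$ and $T_2=T_e(-\xi)$. These maps send $x$ to $x\pm h$, and
\[
\sigma=\tfrac12\big(|e+\xi|^\alpha+|e-\xi|^\alpha\big)=1+O(t^2).
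\]
So it suffices to show that, for $z\in\p U$ and $z_i=T_iz$,
\begin{equation}\label{bdry}
u(z_1)+u(z_2)-2u(z)\le Ct^2.
\end{equation}
The points $z,z_1,z_2$ lie in $\overline\Omega$, they are within $Ct$ of each other, and one of them lies on $\p\Omega$. Thus $d\le Ct<\mu$ at all three. By \eqref{T} and Taylor's formula,
\begin{equation}\label{rho2}
|\rho(z_1)+\rho(z_2)-2\rho(z)|\le C_3t^2.
\end{equation}

If $|\rho(z)|\le C_3t^2$, then $u(z)\ge b-KC_3t^2$ by \eqref{linear}. Since $u(z_i)\le b$, this gives \eqref{bdry}.

If $|\rho(z)|>C_3t^2$, then $z\notin\p\Omega$, and we may assume $z_1\in\p\Omega$. Now \eqref{rho2} gives $|\rho(z_2)|\ge2|\rho(z)|-C_3t^2>|\rho(z)|$, so $d(z)<d(z_2)$. Apply Lemma \ref{normal} with $y=z_2$ at the point $z$. Since $u(z_i)=b+a\rho(z_i)$ for both $i=1,2$, we obtain
\[
u(z_1)+u(z_2)-2u(z)\le a\big(\rho(z_1)+\rho(z_2)-2\rho(z)\big)+Ct^2.
\]
With \eqref{rho2} this proves \eqref{bdry}, and Theorem \ref{est} follows.
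\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}
\subsection{Uniqueness}
Every solution belongs to $\F$. By Lemma \ref{comp}, each of two solutions is at most the other.

\subsection{Existence and $C^{1,1}$ estimates}
We show that the envelope $u$ is a solution with the stated bounds. We already know that it is $k$-convex and that $|Du|\le C|x|^{1-\frac nk}$. By \eqref{linear} it attains the boundary value continuously. In each of the three cases, \eqref{E0} gives the behavior at $0$ and the bound on $u$.

Let $\zeta$ be a unit vector. Take $h=t\zeta$ in \eqref{E2}, divide by $t^2$ and let $t\to0$. This gives $u_{\zeta\zeta}\le C|x|^{-\frac nk}$ as distributions in $\Op$. Completing $\zeta$ to an orthonormal basis and using $\Delta u\ge0$, we also get $u_{\zeta\zeta}\ge-(n-1)C|x|^{-\frac nk}$. Hence $D^2u$ is a function, and
\[
|D^2u|\le C|x|^{-\frac nk}\qquad\text{in }\Op.
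\]
For $0<r<r_0$ the domain $\Omega\setminus\overline B_r$ is smooth and $u\in W^{2,\infty}(\Omega\setminus\overline B_r)$. Therefore $u\in C^{1,1}(\overline\Omega\setminus\{0\})$.

It remains to check the equation. At almost every $x_0\in\Op$ there is a quadratic polynomial $P$ with $u=P+o(|x-x_0|^2)$ and $D^2P=D^2u(x_0)$. For every $\varepsilon>0$, the function $P+\varepsilon|x-x_0|^2$ touches $u$ from above at $x_0$. So $D^2P\in\overline\Gamma_k$.

Suppose that $D^2P\in\Gamma_k$. Then for a small fixed $\varepsilon>0$ the function
\[
v=P-2\varepsilon|x-x_0|^2+\varepsilon r^2
\]
is $k$-convex. For small $r$ we have $v\le u$ on $\p B_r(x_0)$, but $v(x_0)>u(x_0)$. This contradicts Lemma \ref{max}. Hence $D^2u(x_0)\in\p\Gamma_k$, and $S_k(D^2u(x_0))=0$. The three theorems are proved. \qed

\begin{remark}
The lower gradient bound of \cite{GMZ} for starshaped domains also follows from Lemma \ref{max}. Suppose $x\cdot\nu>0$ on $\p\Omega$, and put $V(x)=u((1-t)x)$ for small $t>0$. By \eqref{linear}, $V\le b-ct$ on $\p\Omega$. If $\alpha=0$, apply Lemma \ref{max} in $\Omega$ to $V+ct$. If $\alpha\neq0$, take $c\le|\alpha|$, so that $(1-bct)^{-1}V$ satisfies \eqref{pole}, and apply the lemma to this function. In both cases $V\le u-c't|x|^\alpha$ with $c'>0$. Letting $t\to0$ gives $x\cdot Du\ge c'|x|^{2-\frac nk}$.
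\end{remark}

\end{document}
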